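\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}

\title[Matrix zero sets of algebraic series]{Noncommutative algebraic series: matrix zero sets, zero estimates and approximate equivalence of grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic power series, multiplicity equivalence, zero estimate, polynomial identity}

\begin{document}

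\begin{abstract}
Whether two context-free grammars assign the same multiplicity to every word is not known to be decidable. We do not settle this question, but we prove an approximate form of decidability, valid for all grammars. If two weighted grammars in Chomsky normal form, with $n$ letters and altogether $m$ nonterminals, agree on all words shorter than $2^{m/\varepsilon}$, then for every $N$ their generating series agree on a set of $n$-tuples of $N\times N$ matrices of dimension at least $(n-\varepsilon)N^2$. Exact equivalence corresponds to dimension $nN^2$ for every $N$. This yields a bound for the order of a non-zero algebraic series in which the matrix size enters only through the relative codimension of the zero set. A similar estimate holds at all block diagonal points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Chomsky and Sch\"utzenberger \cite{CS63}, a context-free grammar can be read as a system of polynomial equations in noncommuting variables. Its solution is an algebraic power series, whose coefficients count derivations. Such a series can be studied in two ways:
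\begin{itemize}
\item through its coefficients on the words of a given length;
\item through its values on tuples of matrices of a given size.
\end{itemize}
A non-zero series is eventually detected by either method. The difficulty is to know when to stop. Deciding whether an algebraic series is zero is the \emph{multiplicity equivalence problem}, which contains the equivalence problem for unambiguous grammars. Both are long-standing open questions; see \cite{SS78,BCNSW23}.

Positive answers are known for the comparison of an unambiguous grammar with a regular language \cite{Sem73}, for multitape automata \cite{HK91}, and for deterministic pushdown automata \cite{Sen01}. For commuting variables, Balaji, Clemente, Nosan, Shirmohammadi, and Worrell \cite{BCNSW23} use a singly exponential bound on the order of a non-zero algebraic series. Matrix substitutions as a way to compare grammars were studied in \cite{AGS17}.

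One may apply commutative bounds to the entries of a series evaluated on $N\times N$ matrices. A system with $m$ unknowns then becomes one with $mN^2$ unknowns, so the resulting bound is at least exponential in $N^2$. Moreover, it applies only once $N$ is large enough for the evaluation to be non-zero, and no computable bound for this $N$ is known.

Our observation is that a matrix equation can also impose a quadratic number of conditions. In B\'ezout's inequality these compensate for the quadratic number of unknowns. We denote by $\ord f$ the length of a shortest word occurring in $f$, and by $V_N(f)$ the set of zeros of $f$ in a neighborhood of the origin of $M_N(\C)^n$. The precise definitions follow in Section \ref{sec:series}.

\begin{theorem}\label{thm:main}
Let $s=(s_1,\dots,s_m)$ be the solution of a proper quadratic system in the variables $x_1,\dots,x_n$. Let $f=F(x,s)$ be a non-zero series without constant term, where $F$ is a noncommutative polynomial of degree at most $D$. Then we have the following.
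\begin{enumerate}
\item If $\ord f>D$, then for every $N$
\[
\frac{\codim_0V_N(f)}{N^2}\leq\frac{m}{\log_2(\ord f/D)}.
\]
\item Suppose that $f$ vanishes on $k\times k$ matrices and that $\lfloor k/b\rfloor>D$. Then for every $N$ and every block diagonal point $X\in V_N(f)$ with blocks of size at most $b$,
\[
\frac{\codim_XV_N(f)}{N^2}\leq\frac{m}{\log_2(\lfloor k/b\rfloor/D)}.
\]
\end{enumerate}
In particular, with $\gamma(f):=\sup_N N^{-2}\codim_0V_N(f)$, we have
\[
\ord f\leq D\,2^{m/\gamma(f)}.
\]
\end{theorem}

Let us say plainly what is missing. The number $\gamma(f)$ is positive for each non-zero $f$, but we have no computable lower bound for it in terms of the system. Hence Theorem \ref{thm:main} does not decide multiplicity equivalence. It does distinguish, for every $\varepsilon>0$, the case $f=0$ from the case $\gamma(f)\geq\varepsilon$. The latter condition does not by itself force a series to be non-zero on small matrices: for every $b$, a generic polynomial identity of $M_b(\C)$ of large degree has $\gamma\geq3/16$.

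The use of B\'ezout's inequality to compare a computation with the geometry of its output goes back to Strassen \cite{Str73}, and its local form is a standard tool for multiplicity estimates. We apply it simultaneously to all matrix sizes and to all entries of the output.

In Section \ref{sec:series} we recall algebraic series and their evaluation on matrices. Section \ref{sec:local} contains the local estimate on which everything rests, and Section \ref{sec:zero} derives Theorem \ref{thm:main} from it. Section \ref{sec:codim} treats generic identities and powers. The consequences for grammars are drawn in Section \ref{sec:grammars}.

\section{Algebraic series and their matrix evaluations}\label{sec:series}

\subsection{Proper systems}

We write series in $\C\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$ as $f=\sum_wf_ww$, the sum running over all words $w$.

\begin{definition}
A \emph{proper quadratic system of size $m$} consists of equations
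\[
y_i=P_i(x_1,\dots,x_n,y_1,\dots,y_m),\qquad i=1,\dots,m,
\]
where each $P_i$ is a noncommutative polynomial of degree at most two in which none of the monomials $1,y_1,\dots,y_m$ occurs.
\end{definition}

Induction on the length of words shows that such a system has exactly one solution $s=(s_1,\dots,s_m)$ in series without constant term. Every algebraic series without constant term is a component of such a solution; this is the Chomsky normal form \cite{SS78}.

\subsection{Evaluation on matrices}

For $\rho>0$ we put
\[
\Omega_N:=\{X\in M_N(\C)^n\mid \|X_j\|<\rho\text{ for }j=1,\dots,n\}.
\]

\begin{lemma}\label{lem:evaluation}
There is $\rho>0$, independent of $N$, such that $s$ converges absolutely on $\Omega_N$, and such that for $X\in\Omega_N$ the derivative of $Y\mapsto Y-P(X,Y)$ at $Y=s(X)$ is invertible.
\end{lemma}

\begin{proof}
Let $C\geq1$ bound the sum of the absolute values of the coefficients of each $P_i$. Put $\rho=1/(8C^2)$ and $r=1/(4C)$, so that $\rho\leq r$. Consider the Banach algebra of series without constant term for which $\|g\|_\rho=\sum_w|g_w|\rho^{|w|}$ is finite. On the set of tuples $y$ with $\max_i\|y_i\|_\rho\leq r$ we have
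\[
\|P_i(x,y)\|_\rho\leq C\rho+Cr^2\leq r,
\]
and $y\mapsto P(x,y)$ has Lipschitz constant at most $2Cr=\frac12$. Its fixed point must be $s$. Thus $s$ converges on $\Omega_N$, with $\|s_i(X)\|\leq r$. The same estimate in the operator norm bounds the derivative of $Y\mapsto P(X,Y)$ at $s(X)$ by $\frac12$, which gives the second assertion.
\end{proof}

We fix this $\rho$. Each $f=F(x,s)$ then induces holomorphic maps $f_N:\Omega_N\to M_N(\C)$, which respect direct sums. We put $V_N(f):=f_N^{-1}(0)$ and
\[
\codim_XV_N(f):=nN^2-\dim_XV_N(f)\qquad\text{for }X\in V_N(f).
\]
As usual, $\dim_X$ is the largest dimension of a component through $X$. Since $\Omega_N$ is connected, this codimension is zero precisely when $f_N\equiv0$. Adding a zero block shows that $f_k\equiv0$ implies $f_N\equiv0$ for all $N\leq k$.

\begin{lemma}\label{lem:detect}
If $f\neq0$ has order $\ell\geq1$, then $f_{\ell+1}\not\equiv0$. In particular, $\gamma(f)>0$.
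\end{lemma}

\begin{proof}
Choose a word $w=x_{i_1}\cdots x_{i_\ell}$ with $f_w\neq0$. For small $t>0$, put $X_j=t\sum_{a:\,i_a=j}e_{a,a+1}$, where the $e_{a,a+1}$ are matrix units. The $(1,\ell+1)$ entry of $f(X)$ is $t^\ell f_w$.
\end{proof}

\section{The local estimate}\label{sec:local}

We use two classical facts; see \cite[Chapter 12]{Ful98} and \cite[Section 14]{Mat86}.
\begin{enumerate}
\item If $g_1,\dots,g_c$ are holomorphic germs at a point of $\C^c$ with an isolated common zero there, and each vanishes to order at least $\mu$, then their local multiplicity $\dim_\C\cO/(g_1,\dots,g_c)$ is at least $\mu^c$. This multiplicity is also the number of nearby preimages of a generic small value under $(g_1,\dots,g_c)$.
\item For $e$ polynomial equations on $\C^e$, the sum of the local multiplicities of the isolated solutions is at most the product of the degrees. This is B\'ezout's inequality; components of positive dimension are allowed elsewhere.
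\end{enumerate}

\begin{theorem}\label{thm:local}
Let $f=F(x,s)$ be as in Theorem \ref{thm:main}, and suppose that $f_N\not\equiv0$. Let $X^0\in V_N(f)$, put $c:=\codim_{X^0}V_N(f)$, and assume that every entry of $f_N$ vanishes at $X^0$ to order at least $\mu$. Then
\begin{equation}\label{eq:local}
\mu^c\leq 2^{mN^2}D^c.
\end{equation}
\end{theorem}

\begin{proof}
We first cut down to an isolated zero. Put $d=nN^2$. The germ of $V_N(f)$ at $X^0$ has dimension $d-c$, so a generic affine subspace $\Lambda$ of dimension $c$ through $X^0$ meets it, locally, only in $X^0$.

Next, we choose linear functionals $\lambda_1,\dots,\lambda_c$ on $M_N(\C)$ such that the functions
\[
g_a:=\lambda_a\circ f_N|_\Lambda,\qquad a=1,\dots,c,
\]
still have an isolated common zero at $X^0$. This is done successively. Suppose that $g_1,\dots,g_a$ define a germ of dimension $c-a>0$. The map $f_N$ does not vanish identically on any of its finitely many irreducible components of positive dimension. Hence the same holds for $\lambda_{a+1}\circ f_N$ with a generic $\lambda_{a+1}$, and the dimension drops by one. Fact (i) now gives
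\begin{equation}\label{eq:lower}
\dim_\C\cO_{\Lambda,X^0}/(g_1,\dots,g_c)\geq\mu^c.
\end{equation}

On the affine space $\Lambda\times M_N(\C)^m$, which has dimension $c+mN^2$, we consider the polynomial equations
\begin{equation}\label{eq:system}
\begin{aligned}
Y_i-P_i(X,Y)&=0,&\qquad i&=1,\dots,m,\\
\lambda_a(F(X,Y))&=0,&\qquad a&=1,\dots,c.
\end{aligned}
\end{equation}
The first line consists of $mN^2$ scalar equations of degree at most two, and the second of $c$ equations of degree at most $D$. By Lemma \ref{lem:evaluation} and the implicit function theorem, the first line generates near $(X^0,s(X^0))$ the same ideal as the entries of $Y-s(X)$. Thus this point is an isolated solution of \eqref{eq:system}, and its multiplicity is the left-hand side of \eqref{eq:lower}. By fact (ii), that multiplicity is at most $2^{mN^2}D^c$.
\end{proof}

Note that no assumption was made about the other solutions of the matrix system or about its behavior at infinity.

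\section{Zero estimates}\label{sec:zero}

\subsection{Vanishing at block diagonal points}

At the origin, all entries of $f_N$ vanish to order at least $\ord f$. At block diagonal points we have the following substitute.

\begin{lemma}\label{lem:blocks}
Suppose that $f_k\equiv0$. If $X^0\in\Omega_N$ is block diagonal with blocks of size at most $b$, then every entry of $f_N$ vanishes at $X^0$ to order at least $\lfloor k/b\rfloor$.
\end{lemma}

\begin{proof}
Expand an entry of $f(X^0+H)$ in the entries of $H$, and consider a monomial of degree $j$ which occurs in this expansion. Multiplication by $X^0$ preserves each block, and each factor taken from $H$ leads to at most one new block. Hence there is a set $S$ of at most $j+1$ blocks which contains the row and column of the chosen entry, as well as all rows and columns appearing in the monomial.

The coefficient of the monomial does not change if we set all entries of $H$ outside $S\times S$ equal to zero. Since evaluation respects direct sums, it is therefore a Taylor coefficient of $f_{N'}$, where $N'\leq(j+1)b$ is the total size of the blocks in $S$. For $j<\lfloor k/b\rfloor$ we have $N'\leq k$, so this coefficient is zero.
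\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both codimension bounds are trivial if $f_N\equiv0$. Otherwise, \eqref{eq:local} says that
\[
c\log_2(\mu/D)\leq mN^2.
\]
For (i) we take $X^0=0$ and $\mu=\ord f$. For (ii) we take $X^0=X$ and $\mu=\lfloor k/b\rfloor$, as Lemma \ref{lem:blocks} allows. The last assertion follows from (i) by taking the supremum over $N$, and it is trivial if $\ord f\leq D$.
\end{proof}

\begin{example}
The system $y_1=x_1^2$, $y_{i+1}=y_i^2$ for $1\leq i<m$ has $s_m=x_1^{2^m}$. The case $N=1$ shows that $\gamma(s_m)\geq1$, and $\gamma\leq1$ always holds because $V_N$ is defined by $N^2$ equations. Thus the bound $\ord f\leq D\,2^{m/\gamma(f)}$ is attained.
\end{example}

\subsection{Moving away from the origin}

The large components of $V_N(f)$ may pass through the origin and miss other block diagonal points. To exploit this, we define
\[
\gamma_b(f):=\sup\frac{\codim_XV_N(f)}{N^2},
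\]
where the supremum runs over all $N$ and all block diagonal $X\in V_N(f)$ with blocks of size at most $b$. Clearly $\gamma(f)\leq\gamma_1(f)\leq\gamma_2(f)\leq\cdots$.

\begin{corollary}\label{cor:scales}
In the situation of Theorem \ref{thm:main}, let $N$ be the least integer with $f_N\not\equiv0$. Then, for every $b\geq1$,
\[
N\leq b\big(D\,2^{m/\gamma_b(f)}+1\big)\qquad\text{and}\qquad\ord f\leq D\,2^{mN^2}.
\]
\end{corollary}

\begin{proof}
Put $k=N-1$. Either $\lfloor k/b\rfloor\leq D$, or Theorem \ref{thm:main} (ii) applies. In both cases $\lfloor k/b\rfloor\leq D\,2^{m/\gamma_b(f)}$. The first inequality follows, because $N\leq b(\lfloor k/b\rfloor+1)$. The second follows from $\gamma(f)\geq N^{-2}$.
\end{proof}

\section{Polynomial identities and powers}\label{sec:codim}

\subsection{Generic identities}

We now show that a series can vanish on all matrices up to any prescribed size while $\gamma$ stays above an absolute constant. Recall the theorem of Amitsur and Levitzki \cite{AL50}: the standard polynomial of degree $2b$ is an identity of $M_b(\C)$, but not of $M_e(\C)$ for $e>b$.

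\begin{proposition}\label{prop:generic}
Let $n\geq2$ and $b\geq1$. Denote by $J_d$ the space of polynomials in $\C\langle x_1,\dots,x_n\rangle$ of degree at most $d$ which vanish on $M_b(\C)^n$. For all sufficiently large $d$, every $p$ in a non-empty Zariski open subset of $J_d$ satisfies $\gamma(p)\geq\frac3{16}$.
\end{proposition}

\begin{proof}
Put $N=2b$. Let $B\subseteq M_N(\C)^n$ be the set of tuples all of whose composition factors have dimension at most $b$. A composition series of such a tuple contains a subspace whose dimension $e$ lies between $N/4$ and $3N/4$. The tuples preserving a fixed $e$-dimensional subspace have codimension $ne(N-e)$, and the Grassmannian has dimension $e(N-e)$. Hence $B$ has codimension at least
\[
\min_{N/4\leq e\leq3N/4}(n-1)e(N-e)\geq\tfrac3{16}N^2.
\]

Let $X\notin B$, so that $X$ has a composition factor of dimension $e>b$. By Burnside's theorem, this factor gives a surjective homomorphism from the free algebra onto $M_e(\C)$. The image of the ideal $\bigcup_dJ_d$ is an ideal of $M_e(\C)$. It is non-zero, since it contains all values of the standard polynomial of degree $2b$, and so it equals $M_e(\C)$. Consequently, the evaluation map $J_d\to M_N(\C)$ at $X$ has rank at least $e^2>b^2$ for large $d$.

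Let $U_d$ be the set of tuples at which this map has rank at least $b^2$. These sets are Zariski open and increase with $d$, so they stabilize. For large $d$, therefore, $U_d$ contains the complement of $B$. The variety
\[
\{(p,X)\in J_d\times U_d\mid p(X)=0\}
\]
has dimension at most $\dim J_d+nN^2-b^2$. Its fiber over a generic $p$ is thus empty or has dimension at most $nN^2-b^2=(n-\frac14)N^2$. All other zeros of $p$ lie in $B$, which proves the assertion.
\end{proof}

\subsection{Powers}

A high power $g^r$ vanishes wherever $g$ is nilpotent, so its zero set can be much larger than that of $g$. Passing to a nearby fiber sometimes removes this loss.

\begin{proposition}\label{prop:powers}
In the situation of Theorem \ref{thm:main}, suppose that $f=g^r$ for a convergent series $g$, and that $\codim_0V_N(g)=N^2$ for some $N$. Then $\ord g\leq D\,2^m$, whatever the value of $r$.
\end{proposition}

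\begin{proof}
Choose a linear subspace $\Lambda$ of dimension $N^2$ on which $g_N$ has an isolated zero at the origin. By fact (i) of Section \ref{sec:local}, the equation $g(X)=W$ has at least $(\ord g)^{N^2}$ isolated solutions $X\in\Lambda$ near the origin, for generic small $W$. We may assume that the map $W\mapsto W^r$ is locally biholomorphic at this $W$, since that holds on a non-empty Zariski open set.

The corresponding points $(X,s(X))$ are then isolated solutions of
\[
Y=P(X,Y),\qquad F(X,Y)=W^r
\]
in $\Lambda\times M_N(\C)^m$. B\'ezout's inequality gives $(\ord g)^{N^2}\leq2^{mN^2}D^{N^2}$.
\end{proof}

\section{Applications to context-free grammars}\label{sec:grammars}

Consider two grammars in Chomsky normal form with rational weights, over an alphabet of $n$ letters and with altogether $m$ nonterminals. The empty word can be compared separately, so we leave it out. Together the grammars form a proper quadratic system of size $m$, and the difference $f$ of their generating series has $D=1$. If all weights are one, then $f=0$ is multiplicity equivalence. For unambiguous grammars it is equality of the languages.

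\begin{theorem}\label{thm:algorithm}
There is an algorithm which, given two such grammars and an integer $k\geq1$, does one of the following:
\begin{enumerate}
\item it finds a word of length less than $2^{km}$ on which the grammars differ;
\item it correctly asserts that, for every $N$, their generating series agree on an analytic subset of $\Omega_N$ of dimension at least $(n-\frac1k)N^2$.
\end{enumerate}
In particular, the case $f=0$ can be distinguished from the case $\gamma(f)>\frac1k$. This can be done by a randomized algorithm in time polynomial in $2^{km}$ and the size of the input.
\end{theorem}

\begin{proof}
Put $L=2^{km}$ and compute the coefficients $f_w$ for $|w|<L$. If one of them is non-zero, we are in case (i). Otherwise $f=0$ or $\ord f\geq L$, and Theorem \ref{thm:main} (i) gives $\codim_0V_N(f)\leq N^2/k$ for every $N$.

For the running time we use the usual randomized test for words of bounded length \cite{BW05,Mak22}. For each $\ell<L$, consider the commutative polynomial
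\[
\sum_{i_1,\dots,i_\ell}f_{x_{i_1}\cdots x_{i_\ell}}\,z_{i_1,1}\cdots z_{i_\ell,\ell}.
\]
It is zero exactly when all coefficients of length $\ell$ vanish. Dynamic programming over the intervals of $\{1,\dots,\ell\}$ evaluates it in time polynomial in $\ell$, the size of the input and the bit length of the arguments. Its degree is at most $\ell$, so by the Schwartz--Zippel lemma a non-zero such polynomial is detected with probability at least $\frac23$ at independent uniform integers from $\{1,\dots,3L\}$.
\end{proof}

\begin{remark}
By Corollary \ref{cor:scales}, multiplicity equivalence would be decidable if one could compute from the grammars numbers $b$ and $\varepsilon>0$ such that $f\neq0$ implies $\gamma_b(f)\geq\varepsilon$. We have not proved this. The remaining case is that of a series which vanishes on very large matrices, and whose zero set has a component of nearly full dimension through every point with small blocks.
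\end{remark}

\end{document}
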